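\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rid}{\overline{\id}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Bor}{Bor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{From arbitrary sets of Hertzsprung patterns\\ to their Wilf-classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claesson showed that the joint distribution of a finite antichain of Hertzsprung patterns has a generating function $\sum_m m!R^m$ with $R$ rational. Using the substitution decomposition we determine $R$ for an arbitrary set of patterns, comparable or not and finite or not. The formula also holds inside substitution-closed classes and jointly with descents and inverse descents. For sets described by finite automata we prove that $R$ is rational if and only if the number of occurrences grows at most linearly. We apply the method to single patterns: any two are comparable in the Wilf order for all $n$ at once, and the distributions of any two of the same length are comparable in the convex order. We also count the Wilf-classes. This settles two conjectures of Claesson.
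\end{abstract}

\section{Introduction}

In 1887 Hertzsprung~\cite{Hertzsprung} counted the permutations in which no two neighbouring letters are consecutive integers. The answer is the coefficient of $x^n$ in
\[
  \sum_{m\geq 0}m!\left(\frac{x-x^2}{1+x}\right)^m .
\]
Many later results have the same shape, a rational function substituted into the generating function for all permutations. Our aim is to find out how far this phenomenon extends.

An \emph{interval} of a permutation $\pi$ is a nonempty factor whose letters form a set of consecutive integers. It is an \emph{occurrence} of the \emph{Hertzsprung pattern} $\tau$ if it is obtained by adding a constant to every letter of $\tau$. Thus $675$ is an occurrence of $231$ in $2467513$. We write $\tau(\pi)$ for the number of occurrences, and $\Sym_n(\tau)$ for the set of $\pi\in\Sym_n$ with $\tau(\pi)=0$. A set of patterns is an \emph{antichain} if no member occurs in another. Let $\id_k=12\dots k$ and $\rid_k=k\dots21$. The pattern $1$ only records length, so all our patterns have length at least two.

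The monotone patterns were treated by Jackson and Read~\cite{JR}, among others, and patterns that cannot overlap themselves by Myers~\cite{Myers}. Claesson~\cite{Claesson} unified this work. He used the Goulden--Jackson cluster method to show that, for an antichain $T$,
\begin{equation}\label{shape}
  \sum_{\pi\in\Sym}x^{|\pi|}\prod_{\tau\in T}u_\tau^{\tau(\pi)}=\sum_{m\geq0}m!\,R^m,
\end{equation}
where $R-x$ counts clusters. He then used a transfer matrix to show that $R$ is rational when $T$ is finite \cite[Theorems 2.1 and 2.6]{Claesson}. Barnabei, Castronuovo and Silimbani~\cite{BCS} adapted the cluster formula to involutions, again for antichains, and Cerbai and Claesson~\cite{CC} have considered Hertzsprung factors of Cayley permutations. For words, finite sets with comparable members were handled by Noonan and Zeilberger~\cite{NZ} and by Bassino et al.~\cite{BCFN}.

In Section~\ref{enumeration} we determine $R$ with no hypothesis on $T$ (Theorem~\ref{main}). The same formula applies in substitution-closed classes, such as the separable permutations, and can keep track of descents. We then decide when $R$ is rational for the possibly infinite sets $T$ that we call regular (Theorem~\ref{rational}). For those sets the following are equivalent:
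\begin{itemize}
\item $R$ is rational;
\item the series \eqref{shape} is D-finite;
\item a permutation of length $n$ has $O(n)$ occurrences of members of $T$.
\end{itemize}
In particular, $R$ is rational for every finite set and for every regular antichain.

B\'ona~\cite{Bona} proved that $|\Sym_n(\tau)|\leq|\Sym_n(\id_k)|$ if $\tau\in\Sym_k$ cannot overlap itself. Claesson conjectured this for all $\tau\in\Sym_k$ \cite[Conjecture 3.13]{Claesson}. He also conjectured that the Wilf-classes are counted by the sets of palindromic prefix lengths of binary palindromes \cite[Conjecture 3.12]{Claesson}. His third conjecture, on a mesh pattern, was proved by Claesson and Ulfarsson~\cite{CU}; to our knowledge the first two have remained open.

In Section~\ref{wilf} we prove both. For the inequality we prove considerably more. We attach an integer $\beta(\tau)$ to each pattern, and show that $|\Sym_n(\sigma)|\leq|\Sym_n(\tau)|$ for all $n$ precisely when $\beta(\sigma)\leq\beta(\tau)$. For patterns of equal length the inequality extends to every convex function of the number of occurrences.

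\section{Enumeration}\label{enumeration}

The \emph{inflation} $\pi[\sigma_1,\dots,\sigma_m]$ is obtained by replacing the $i$th letter of $\pi$ with an interval that is an occurrence of $\sigma_i$, called a \emph{block}. The direct and skew sums are $\sigma\oplus\tau=12[\sigma,\tau]$ and $\sigma\ominus\tau=21[\sigma,\tau]$. Every permutation is uniquely a direct sum of $\oplus$-indecomposable permutations, its \emph{$\oplus$-components}, so we may regard it as a word in these. The same goes for $\ominus$.

A permutation is \emph{simple} if its only intervals are the single letters and the whole permutation. Call a permutation of length at least two \emph{prime} if it is neither $\oplus$- nor $\ominus$-decomposable. No permutation is decomposable in both ways. By Albert and Atkinson~\cite{AA}, the prime permutations are exactly the inflations $\alpha[\sigma_1,\dots,\sigma_m]$ with $\alpha$ simple and $m\geq4$, and this representation is unique. We need the following standard description of intervals.

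\begin{lemma}\label{intervals}
An interval of $\pi$ either lies inside one $\oplus$-component or is a union of consecutive $\oplus$-components, and likewise for $\ominus$. If $\alpha$ is simple and $m\geq4$, then every proper interval of $\alpha[\sigma_1,\dots,\sigma_m]$ lies inside one block.
\end{lemma}

\begin{proof}
Suppose an interval meets several $\oplus$-components, and let $c$ be the first. The intersection is a suffix of $c$ consisting of its largest letters, so by indecomposability it is all of $c$. The last component is treated in the same way, as is $\ominus$.

For the second claim, the blocks met by an interval form an interval of $\alpha$. If two blocks are met, then all are, and only the first and the last could be met partially. As $\alpha$ is simple, neither of these is the lowest or the highest block. Their letters therefore lie between letters of the interval, and belong to it.
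\end{proof}

Let $K$ be a field. A function $g$ from nonempty permutations to $K$ is \emph{multiplicative} if $g(1)=1$, the values $p=g(12)$ and $q=g(21)$ are nonzero, and
\[
  g\bigl(\pi[\sigma_1,\dots,\sigma_m]\bigr)=g(\pi)g(\sigma_1)\cdots g(\sigma_m).
\]
The main example is $g=1$. Others are $\xi^{\des(\pi)}\eta^{\des(\pi^{-1})}$, the indicator function of a substitution-closed permutation class containing $12$ and $21$, and products of these. Put $G(x)=\sum_\pi g(\pi)x^{|\pi|}$, summed over nonempty permutations.

Let $T$ be any set of patterns. Let $u_\tau$ be an indeterminate for $\tau\in T$, and put $u_\tau=1$ for $\tau\notin T$. Define
\[
  w(\pi)=g(\pi)\,x^{|\pi|}\prod_{\tau\in T}u_\tau^{\tau(\pi)}
  \qquad\text{and}\qquad F=\sum_{|\pi|\geq1}w(\pi).
\]
By Lemma~\ref{intervals}, if the $c_i$ are $\oplus$-indecomposable, then
\begin{equation}\label{wsum}
  p\,w(c_1\oplus\dots\oplus c_r)=\prod_{i=1}^r p\,w(c_i)\prod_{h<j}u_{c_h\oplus\dots\oplus c_j}.
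\end{equation}
Similarly, if $\pi=\alpha[\sigma_1,\dots,\sigma_m]$ with $\alpha$ simple and $m\geq4$, then
\begin{equation}\label{wprime}
  w(\pi)=u_\pi\,g(\alpha)\,w(\sigma_1)\cdots w(\sigma_m).
\end{equation}

Let $\Sigma_\oplus$ be the set of $\oplus$-components of the $\oplus$-decomposable members of $T$. Let $W_\oplus$ be the total weight $w$ of the nonempty words over $\Sigma_\oplus$, read as direct sums. Define $\Sigma_\ominus$ and $W_\ominus$ in the same way, and put
\begin{gather*}
  C_\oplus=\frac{W_\oplus}{1+pW_\oplus}-\sum_{c\in\Sigma_\oplus}w(c),\qquad
  C_\ominus=\frac{W_\ominus}{1+qW_\ominus}-\sum_{c\in\Sigma_\ominus}w(c),\\
  C_\circ=\sum_{\tau\in T\text{ prime}}(u_\tau-1)\frac{w(\tau)}{u_\tau}.
\end{gather*}
In view of \eqref{wsum}, computing $W_\oplus$ and $W_\ominus$ is a matter of counting factors in ordinary words. The next theorem shows that nothing else is needed. For $T=\emptyset$ its proof is the one used by Albert, Atkinson and Klazar~\cite{AAK} to count simple permutations.

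\begin{theorem}\label{main}
For every set $T$ of Hertzsprung patterns and every multiplicative $g$,
\[
  F=G(R),\quad\text{where}\quad R=x+C_\circ+C_\oplus+C_\ominus .
\]
In particular, taking $g=1$ gives \eqref{shape} with this $R$.
\end{theorem}

\begin{proof}
Let $I_\oplus$ be the total weight of the $\oplus$-indecomposable permutations, and let $J$ be the total weight of those outside $\Sigma_\oplus$. View a permutation as a word in its $\oplus$-components, and cut it at each letter outside $\Sigma_\oplus$. A factor of two or more letters that contains such a letter is not in $T$. Hence \eqref{wsum} gives
\[
  1+pF=\frac{1+pW_\oplus}{1-pJ(1+pW_\oplus)},
  \quad\text{that is,}\quad
  \frac1{1+pF}=\frac1{1+pW_\oplus}-pJ .
\]
Subtracting both sides from $1$ and dividing by $p$, we get
\begin{equation}\label{Cplus}
  \frac{F}{1+pF}=I_\oplus+C_\oplus .
\end{equation}
So the $\oplus$-decomposable permutations have total weight
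\[
  F-I_\oplus=\frac{pF^2}{1+pF}+C_\oplus,
\]
and the $\ominus$-decomposable ones have total weight $qF^2/(1+qF)+C_\ominus$.

Let $S(y)=\sum_\alpha g(\alpha)y^{|\alpha|}$, summed over simple permutations of length at least four. By \eqref{wprime}, the sum of $w(\pi)/u_\pi$ over prime $\pi$ is $S(F)$. The prime permutations thus have total weight $S(F)+C_\circ$. Adding the three contributions and $w(1)=x$, we obtain
\begin{equation}\label{Psi}
  \Psi(F)=R,\quad\text{where}\quad
  \Psi(y)=y-\frac{py^2}{1+py}-\frac{qy^2}{1+qy}-S(y).
\end{equation}
The series $\Psi(y)=y+O(y^2)$ does not depend on $T$. For $T=\emptyset$, equation \eqref{Psi} reads $\Psi(G(x))=x$. So $G$ is the compositional inverse of $\Psi$, and $F=G(R)$.
\end{proof}

For finite $T$ the series $W_\oplus$ can be read off the pattern-matching automaton of Aho and Corasick~\cite{AC}. Its vertices are the empty word $\epsilon$ and the proper prefixes of the $\oplus$-decomposable members of $T$, seen as words over $\Sigma_\oplus$. For each vertex $v$ and each $c\in\Sigma_\oplus$, draw an edge from $v$ to the longest suffix of $vc$ that is a vertex. Give it weight $p\,w(c)\prod_y u_y$, where $y$ runs through the suffixes of $vc$ with at least two letters.

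The walk from $\epsilon$ that spells a word ends at the longest suffix $v$ of the word that is a vertex. Any member of $T$ that ends at the next letter $c$ is then a suffix of $vc$. By \eqref{wsum}, $1+pW_\oplus$ is the sum of the entries in row $\epsilon$ of $(1-A)^{-1}$, where $A$ is the adjacency matrix. We have proved the following.

\begin{corollary}
For every finite set $T$, antichain or not, $R$ is rational. It can be computed from two matrices of order at most $1+\sum_{\tau\in T}|\tau|$.
\end{corollary}

\begin{example}
The set $T=\{21,132\}$ is not an antichain. Take $g=1$, $u=u_{21}$ and $v=u_{132}$. We have $\Sigma_\oplus=\{1,21\}$, and the vertices are $\epsilon$ and $1$. Thus
\[
  A=\begin{bmatrix}ux^2&x\\uvx^2&x\end{bmatrix},\qquad
  1+W_\oplus=\frac1{1-x-ux^2-u(v-1)x^3},
\]
and $C_\oplus=u(v-1)x^3$. Further, $\Sigma_\ominus=\{1\}$ and $W_\ominus=x/(1-ux)$. The joint distribution is
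\[
  \sum_{m\geq0}m!\left(\frac{x}{1-(u-1)x}+u(v-1)x^3\right)^m
  =1+x+(1+u)x^2+(3+u+uv+u^2)x^3+\cdots
\]
\end{example}

\begin{example}
Take $T=\{12,21\}$ and $g(\pi)=\xi^{\des(\pi)}$, so that $p=1$, $q=\xi$ and the coefficients of $G$ are the Eulerian polynomials. Hertzsprung's problem, refined by descents and by both patterns, is solved by $G(R)$ with
\[
  R=\frac{x}{1-(u_{12}-1)x}+\frac{x}{1-\xi(u_{21}-1)x}-x .
\]
\end{example}

We turn to infinite sets. Call $T$ \emph{regular} if it has finitely many prime members, the alphabets $\Sigma_\oplus$ and $\Sigma_\ominus$ are finite, and the $\oplus$- and $\ominus$-decomposable members form regular languages over these alphabets. Call $T$ \emph{sparse} if $\sum_{\tau\in T}\tau(\pi)=O(|\pi|)$ for all permutations $\pi$. Finite sets are sparse. So are antichains, since at most one occurrence then starts at each position. A series is \emph{D-finite} if it satisfies a nontrivial linear differential equation in $x$ with polynomial coefficients.

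\begin{theorem}\label{rational}
Let $T$ be the disjoint union of regular sets $T_1,\dots,T_d$, and put $u_\tau=u_i$ for $\tau\in T_i$.
\begin{enumerate}
\item[(a)] If $T$ is sparse, then $R\in K(u_1,\dots,u_d,x)$.
\item[(b)] For $g=1$ and $K=\QQ$ the following are equivalent: $T$ is sparse, $R$ is rational, $F$ is D-finite.
\item[(c)] Whether or not $T$ is sparse, $R$ is rational at $u_1=\dots=u_d=0$.
\end{enumerate}
\end{theorem}

Part (a) is related to the fact that polyregular functions of linear growth are regular; see Boja\'nczyk~\cite{Boj} and Dou\'eneau-Tabot~\cite{DT}. We give a direct proof. It uses the idea behind bimachines, namely to scan a word from both ends.

\begin{proof}
(a) The series $C_\circ$ and the sums over $\Sigma_\oplus$ and $\Sigma_\ominus$ are polynomials. By symmetry it suffices to show that $W_\oplus$ is rational.

Take a complete deterministic automaton over $\Sigma_\oplus$ with finite state set $Q$, initial state $s_0$ and labels $\mu(s)\in\{1,u_1,\dots,u_d\}$. Choose it so that $\mu(s_0\cdot v)$ is $u_v$ if the word $v$ has at least two letters, and is $1$ otherwise. For a word $c_1\dots c_n$, a position $0\leq i\leq n$ and $s\in Q$, let
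\[
  \lambda_i(s)=\bigl|\{1\leq h\leq i: s_0\cdot c_h\dots c_i=s\}\bigr|,\qquad
  \rho_i(s)=\prod_{j=i}^n\mu(s\cdot c_{i+1}\dots c_j).
\]
Then $\lambda_0=0$, $\rho_n=\mu$ and, with $[\,\cdot\,]$ the Iverson bracket,
\begin{equation}\label{recs}
  \lambda_i(s)=[s_0\cdot c_i=s]+\sum_{s'\cdot c_i=s}\lambda_{i-1}(s'),\qquad
  \rho_{i-1}(s)=\mu(s)\rho_i(s\cdot c_i).
\end{equation}
Put $t=|Q|^{|Q|}+1$. Say that $s$ is \emph{heavy} at $i$ if $\lambda_i(s)\geq t$, and \emph{light} otherwise.

We claim that $\deg\rho_i(s)<t$ whenever $s$ is heavy at $i$. Suppose not. Two of the words counted by $\lambda_i(s)$ induce the same map $Q\to Q$. Write them as $z$ and $yz$ with $y$ nonempty. Then $s_0\cdot y^az=s$ for all $a\geq0$. Since $\deg\rho_i(s)>|Q|$, there are also words $z'$ and $y'$, with $y'$ nonempty, such that $s\cdot z'=s\cdot z'y'$ and this state has a label other than $1$. So $y^azz'(y')^b\in T$ for all $a,b\geq0$. The permutation $y^mzz'(y')^m$ then has length $O(m)$ and at least $(m+1)^2$ occurrences, contradicting sparseness.

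For $1\leq h\leq n$, the \emph{run from $h$} visits the state $s_0\cdot c_h\dots c_j$ at position $j$, for $h\leq j\leq n$. The last product in \eqref{wsum} is the product of the labels along all runs. By \eqref{recs}, a run that is in a heavy state stays in heavy states. Charge each label from the light part of a run to the position where it is read. Charge all labels from the heavy part to the position where that part begins. The total charge at position $i$ is
\[
  \omega_i=\prod_{s\text{ light at }i}\mu(s)^{\lambda_i(s)}\prod_{s\text{ heavy at }i}\rho_i(s)^{\nu_i(s)} .
\]
Here $\nu_i(s)$ is given by the formula for $\lambda_i(s)$ in \eqref{recs}, with the sum restricted to states $s'$ that are light at $i-1$. Thus \eqref{wsum} equals $\prod_i p\,w(c_i)\,\omega_i$.

Now truncate. Replace each value $\lambda_i(s)\geq t$, and each monomial $\rho_i(s)$ of degree at least $t$, by $\infty$. The truncated functions $\bar\lambda_i$ and $\bar\rho_i$ range over finite sets and obey the truncations of \eqref{recs}. By the claim, $\omega_i$ is determined by $\bar\lambda_{i-1}$, $c_i$, $\bar\lambda_i$ and $\bar\rho_i$.

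Form a digraph whose vertices are the pairs $(\bar\lambda_i,\bar\rho_i)$ that arise in some word. For each letter $c$, draw an edge from one pair to another whenever they satisfy the truncated recurrences with $c_i=c$. Give it weight $p\,w(c)\,\omega$, with $\omega$ the charge these data determine. The letters along a walk determine $\bar\lambda$ from the left and $\bar\rho$ from the right. Hence each word is spelled by exactly one walk that starts with $\bar\lambda=0$ and ends with $\bar\rho=\mu$. So $1+pW_\oplus$ is a sum of entries of $(1-A)^{-1}$, where $A$ is the adjacency matrix of this finite digraph, and it is rational.

(b) By (a), sparseness implies that $R$ is rational. The series $G(y)=\sum_{m\geq1}m!y^m$ satisfies $y^2G'+(y-1)G+y=0$, and so
\[
  R^2F'+R'(R-1)F+R'R=0 .
\]
Thus $F$ is D-finite if $R$ is rational.

Finally, let $F=\sum F_nx^n$ be D-finite. Then there is a recurrence
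\[
  \sum_{i=0}^{r}e_i(n,u_1,\dots,u_d)F_{n+i}=0
\]
with polynomial coefficients and $e_r\neq0$. For large $n$ the leading coefficient is a nonzero polynomial in the $u_i$. Hence $\deg F_{n+r}\leq\max_{i<r}\deg F_{n+i}+O(1)$, and $\deg F_n=O(n)$. But $\deg F_n$ is the largest number of occurrences in a permutation of length $n$, so $T$ is sparse.

(c) At $u_1=\dots=u_d=0$, the series $1+pW_\oplus$ is the sum of $\prod_i p\,w(c_i)$ over the words with no factor in $T$. These words form a regular language, so the sum is rational. The same holds for $\ominus$.
\end{proof}

\begin{example}
Let $g=1$ and let $T=\{21\oplus\id_j\oplus21: j\geq0\}$, an infinite regular antichain, with a single variable $u$. A word over $\{1,21\}$ in which the letter $21$ appears $m\geq1$ times has $m-1$ occurrences. With $y=x^2/(1-x)$ we get
\[
  1+W_\oplus=\frac1{1-x}\Bigl(1+\frac{y}{1-uy}\Bigr)
  \quad\text{and}\quad
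  R=x+\frac{(u-1)x^4}{1-x-(u-1)x^2}.
\]
In contrast, $T=\{\id_k:k\geq2\}$ is regular but not sparse. Here $R=W_\oplus/(1+W_\oplus)$ with $W_\oplus=\sum_{n\geq1}u^{\binom n2}x^n$, and $F$ is not D-finite.
\end{example}

\section{Wilf-classes}\label{wilf}

Let $\C$ be a substitution-closed permutation class containing $12$ and $21$, for instance $\C=\Sym$. Let $g$ be its indicator function, so that $p=q=1$. We write $\C_n(\tau)$ for $\C\cap\Sym_n(\tau)$.

The \emph{word of} a pattern $\tau$ is its sequence of $\oplus$-components if $\tau$ is $\oplus$-decomposable, its sequence of $\ominus$-components if it is $\ominus$-decomposable, and the single letter $\tau$ if it is prime. A \emph{border} of a word is a nonempty prefix that is also a suffix; the whole word counts as one. Let $B(\tau)$ be the set of sizes of the borders of the word of $\tau$, where size is the sum of the lengths of the components. For $|\tau|=k$ put
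\[
  \beta(\tau)=\sum_{j\in B(\tau)}2^j,\qquad
  \Omega_\tau=\sum_{j\in B(\tau)\setminus\{k\}}x^{k-j},\qquad
  \Lambda_\tau=1+(1-u)\Omega_\tau .
\]
For example, $B(132)=\{3\}$, $B(123)=\{1,2,3\}$ and $B(2143)=\{2,4\}$.

For $\tau\in\C$, let $F_\tau$ and $R_\tau$ be the series of Theorem~\ref{main} for $T=\{\tau\}$ and $u_\tau=u$. Put $Y_\tau=1+F_\tau$. Call a series \emph{positive} if it lies in $1+x\,\NN[u][[x]]$. Products of positive series are positive. The proof of the next lemma adapts the equations of Guibas and Odlyzko~\cite{GO1} for words.

\begin{lemma}\label{single}
If $\tau\in\C$ has length $k$, then $R_\tau=x+(u-1)x^k/\Lambda_\tau$, and $Y_\tau/\Lambda_\tau$ is positive.
\end{lemma}

\begin{proof}
If $\tau$ is prime, then $\Lambda_\tau=1$ and $R_\tau=x+C_\circ=x+(u-1)x^k$. The other two cases are symmetric, so let $\tau$ be $\oplus$-decomposable. Define
\[
  E=\sum_{\gamma\in\C}u^{\tau(\gamma\oplus\tau)-1}x^{|\gamma|+k},
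\]
where $\gamma$ may be empty. Clearly $E/x^k$ is positive.

Fix $\gamma$, and suppose that $\gamma\oplus\tau$ has $N$ occurrences of $\tau$ not contained in $\gamma$. By Lemma~\ref{intervals} they are unions of components. List them from left to right, so that the last is the summand $\tau$. For $i<N$ the $i$th ends at a position $|\gamma|+j$ with $j\in B(\tau)\setminus\{k\}$. The prefix ending there has the form $\gamma'\oplus\tau$ and contains $\tau(\gamma)+i$ occurrences. Every pair $(\gamma',j)$ with $\gamma'\in\C$ and $j\in B(\tau)\setminus\{k\}$ arises exactly once, since $\gamma$ is recovered by deleting the last $j$ entries of $\gamma'\oplus\tau$. Multiply
\[
  u^{\tau(\gamma)}=u^{\tau(\gamma)+N-1}+(1-u)\sum_{i=1}^{N-1}u^{\tau(\gamma)+i-1}
\]
by $x^{|\gamma|+k}$ and sum over $\gamma$. This gives $x^kY_\tau=\Lambda_\tau E$, so $Y_\tau/\Lambda_\tau$ is positive.

Next, appending a $\oplus$-component $c$ to a permutation multiplies its weight by $w(c)$. There is one further factor $u$ exactly when the result has the form $\gamma\oplus\tau$. Hence $F_\tau=Y_\tau I_\oplus+(u-1)E$. By \eqref{Cplus},
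\[
  C_\oplus=(u-1)E/Y_\tau=(u-1)x^k/\Lambda_\tau,
\]
while $C_\ominus=C_\circ=0$.
\end{proof}

For $\C=\Sym$ the formula for $R_\tau$ is \cite[Corollary 2.7]{Claesson}, and comparing the two shows that $\Omega_\tau$ is Claesson's autocorrelation polynomial $\Omega(\tau,\tau)$. The coefficients of $R_\tau$ have mixed signs, so inequalities are hard to read off $G(R_\tau)$. We use the inverse relation \eqref{Psi} instead.

\begin{lemma}\label{difference}
For patterns $\sigma,\tau\in\C$ there is a positive series $M$ such that
\[
  Y_\tau-Y_\sigma=\frac{(R_\tau-R_\sigma)\Lambda_\sigma\Lambda_\tau}{1-2x}\,M .
\]
\end{lemma}

\begin{proof}
With $p=q=1$, equation \eqref{Psi} becomes $R_\tau=3-Y_\tau-2/Y_\tau-S(F_\tau)$. Write $S(F_\tau)-S(F_\sigma)=(Y_\tau-Y_\sigma)\Delta$, where
\[
  \Delta=\sum_\alpha g(\alpha)\sum_{i+j=|\alpha|-1}F_\sigma^iF_\tau^j\;\in\;x^3\,\NN[u][[x]]
\]
and $\alpha$ runs through the simple permutations of length at least four. Then
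\[
  R_\tau-R_\sigma=(Y_\tau-Y_\sigma)\,\frac{2-Y_\sigma Y_\tau(1+\Delta)}{Y_\sigma Y_\tau}.
\]
Both $Y_\sigma$ and $Y_\tau$ begin with $1+x$. So the numerator is $1-2x-H$ with $H\in x^2\,\NN[u][[x]]$, and the identity holds with
\[
  M=\frac{Y_\sigma}{\Lambda_\sigma}\cdot\frac{Y_\tau}{\Lambda_\tau}\cdot\frac1{1-H/(1-2x)} .
\]
This is positive by Lemma~\ref{single}.
\end{proof}

Guibas and Odlyzko~\cite{GO1} ordered the avoidance counts of words by autocorrelation. Part (b) below is the counterpart for permutations, and part (c) extends it to the whole distribution.

\begin{theorem}\label{order}
Let $\sigma,\tau\in\C$ be Hertzsprung patterns.
\begin{enumerate}
\item[(a)] If $\beta(\sigma)=\beta(\tau)$, then $\sigma$ and $\tau$ are equidistributed on $\C\cap\Sym_n$ for all $n$.
\item[(b)] If $\beta(\sigma)<\beta(\tau)$, let $n_0=|\sigma|+|\tau|-\max\bigl(B(\tau)\setminus B(\sigma)\bigr)$. Then
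\[
  |\C_n(\sigma)|=|\C_n(\tau)|\ \text{ for } n<n_0,\qquad
  |\C_n(\sigma)|<|\C_n(\tau)|\ \text{ for } n\geq n_0 .
\]
\item[(c)] If $\beta(\sigma)<\beta(\tau)$ and $|\sigma|=|\tau|$, then for every $n$ and every convex $\varphi:\NN\to\mathbb{R}$,
\[
  \sum_{\pi\in\C\cap\Sym_n}\varphi\bigl(\sigma(\pi)\bigr)\leq\sum_{\pi\in\C\cap\Sym_n}\varphi\bigl(\tau(\pi)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The integer $\beta(\tau)$ determines $B(\tau)$ and hence $|\tau|$. So (a) follows from Lemma~\ref{single}. Assume that $\beta(\sigma)<\beta(\tau)$, and let
\[
  D=\sum_{j\in B(\tau)}x^{|\sigma|+|\tau|-j}-\sum_{j\in B(\sigma)}x^{|\sigma|+|\tau|-j}.
\]
The largest element in which $B(\sigma)$ and $B(\tau)$ differ belongs to $B(\tau)$. So the lowest term of $D$ is $x^{n_0}$, and all coefficients of $D$ are at least $-1$. The coefficient of $x^n$ in $D/(1-2x)$ is therefore $0$ for $n<n_0$, and for $n\geq n_0$ it is at least
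\[
  2^{n-n_0}-(2^{n-n_0-1}+\dots+2+1)=1 .
\]

At $u=0$, Lemma~\ref{single} gives $(R_\tau-R_\sigma)\Lambda_\sigma\Lambda_\tau=x^{|\sigma|}\Lambda_\tau-x^{|\tau|}\Lambda_\sigma=D$. Part (b) now follows from Lemma~\ref{difference}.

If $|\sigma|=|\tau|=k$, then for general $u$ we have
\[
  (R_\tau-R_\sigma)\Lambda_\sigma\Lambda_\tau=(1-u)^2x^k(\Omega_\tau-\Omega_\sigma)=(1-u)^2D .
\]
By Lemma~\ref{difference}, the coefficient of $x^n$ in $Y_\tau-Y_\sigma$ is $(1-u)^2\sum_im_iu^i$ with all $m_i\geq0$. Apply the linear map $u^i\mapsto\varphi(i)$. The right side of (c) minus the left side equals
\[
  \sum_im_i\bigl(\varphi(i)-2\varphi(i+1)+\varphi(i+2)\bigr)\geq0 .\qedhere
\]
\end{proof}

\begin{example}
On $\Sym_4$ the distributions of $132$ and $123$ are $20+4u$ and $21+2u+u^2$. They differ by $(1-u)^2$, and indeed $n_0=3+3-2=4$.
\end{example}

We have $B(\id_k)=\{1,\dots,k\}$. If $\tau\in\Sym_k$ and $k-1\in B(\tau)$, then the word of $\tau$ is constant with letter $1$, so $\tau$ is monotone. Part (b) thus gives a strict form of \cite[Conjecture 3.13]{Claesson}.

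\begin{corollary}
For all $\tau\in\Sym_k$ and all $n$ we have $|\Sym_n(\tau)|\leq|\Sym_n(\id_k)|$. If $\tau$ is not monotone and $n>k$, the inequality is strict.
\end{corollary}

Theorem~\ref{order} also shows that the Wilf-classes of length $k$ correspond to the sets $B(\tau)$ with $\tau\in\Sym_k$. We now identify these sets.

For a word $v$ let $\Bor(v)$ be the set of lengths of its borders. A positive integer $d<|v|$ is a period of $v$ exactly when $|v|-d\in\Bor(v)$, and we count $|v|$ as a period too. If $v$ is a palindrome, then $\Bor(v)$ is the set of lengths of its palindromic prefixes. We use the theorem of Fine and Wilf~\cite{FW}: a word of length at least $d+e$ with periods $d$ and $e$ has period $\gcd(d,e)$.

Guibas and Odlyzko~\cite{GO2} proved that every word has the same periods as some binary word. The next two lemmas give a palindromic version. The induction follows the plan of Halava, Harju and Ilie~\cite{HHI}.

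\begin{lemma}\label{gap}
Let $z$ be a nonempty binary word and let $\ell\geq1$. For at least one $a\in\{0,1\}$, the longest proper border of $za^\ell z$ is $z$.
\end{lemma}

\begin{proof}
If $z$ is a power of one letter, take $a$ to be the other. So assume that $z$ contains both letters, and that both words $v_a=za^\ell z$ have a proper border longer than $m=|z|$. Put $N=m+\ell$.

A border of length $m+j$ with $1\leq j\leq\ell$ would give $za^j=a^jz$, making $z$ a power of $a$. So the border is longer than $N$, and $v_a$ has a period $e<m$. It also has period $N$ and length $N+m$. Hence $d_a=\gcd(e,N)$ is a period of $v_a$, and it is a proper divisor of $N$. Since $v_a$ contains $a^\ell$ and is not constant, $d_a>\ell$.

Position $N$ of $v_a$ holds $a$, so position $N-d_a$ of $z$ holds $a$. In particular $d_0\neq d_1$, and therefore $d_0+d_1<N$. But $z$ has both periods, so its position $N-d_0-d_1$ holds both $0$ and $1$, a contradiction.
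\end{proof}

\begin{lemma}\label{palindrome}
If the first and last letters of a word $v$ agree, then there is a binary palindrome $y$ with $\Bor(y)=\Bor(v)$.
\end{lemma}

\begin{proof}
We use induction on $n=|v|$, the case $n=1$ being clear. Let $v'$ be the longest proper border of $v$, and put $m=|v'|$. The first and last letters of $v'$ agree, so there is a binary palindrome $z$ with $\Bor(z)=\Bor(v')$. It suffices to find a binary palindrome $y$ of length $n$ whose longest proper border is $z$. If $n>2m$, then Lemma~\ref{gap} provides one.

Let $n\leq2m$. The least period $d=n-m$ of $v$ is at most $m$. It is a period of $v'$, and hence of $z$. Let $y$ be the word of length $n$ with prefix $z$ and period $d$. Then $z$ is also a suffix of $y$. The two copies of $z$ cover $y$, so $y$ is a palindrome.

Suppose that $y$ has a period $e<d$. As $d+e\leq n$, the number $d'=\gcd(d,e)$ is a period of $y$, hence of $z$, hence of $v'$. Since $d'$ divides $d$ and $d\leq m$, it is a period of $v$. This contradicts the minimality of $d$.
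\end{proof}

Let $a_k$ be the number of Wilf-classes of Hertzsprung patterns of length $k$. Let $b_n$ be the number of sets of palindromic prefix lengths of binary palindromes of length $n$; this is sequence A304178 in the OEIS. The next theorem contains \cite[Conjecture 3.12]{Claesson}.

\begin{theorem}
For $k\geq3$, the sets $\{1\}\cup\{j+1:j\in B(\tau)\}$ with $\tau\in\Sym_k$ are exactly the sets $\Bor(y)$ with $y$ a binary palindrome of length $k+1$. Consequently $a_k=b_{k+1}$. Moreover,
\[
  \ln a_k\sim\frac{(\ln k)^2}{2\ln2}.
\]
\end{theorem}

\begin{proof}
Let $c_1\dots c_r$ be the word of $\tau$. Treat each $c_i$ as a symbol, and form
\[
  \hat\tau=\#\,c_1^{|c_1|-1}\,\#\,c_2^{|c_2|-1}\,\#\cdots\#\,c_r^{|c_r|-1}\,\#,
\]
a word of length $k+1$. Its borders begin and end with $\#$, and $c$ can be recovered from $c^{|c|-1}$. Hence $\Bor(\hat\tau)=\{1\}\cup\{j+1:j\in B(\tau)\}$. Lemma~\ref{palindrome} gives one inclusion.

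Conversely, let $y$ be a binary palindrome of length $k+1$. After interchanging $0$ and $1$ if necessary, $y=10^{k_1-1}1\cdots10^{k_r-1}1$. If $r\geq2$, take $\tau=\rid_{k_1}\oplus\dots\oplus\rid_{k_r}$. Apart from the border of length one, the borders of both $y$ and $\hat\tau$ correspond to those of the sequence $k_1\dots k_r$. So $\Bor(y)=\Bor(\hat\tau)$. If $r=1$, then $\Bor(y)=\{1,k+1\}$. Take $\tau=1\oplus\rid_{k-1}$, which has $B(\tau)=\{k\}$ because $k\geq3$.

It remains to estimate $b_n$. Rivals, Sweering and Wang~\cite{RSW} proved that the number $\kappa_n$ of period sets of words of length $n\geq2$ satisfies
\[
  \ln\kappa_n\leq\frac{(\ln n)^2}{2\ln2}+\frac32\ln n,
\]
and $b_n\leq\kappa_n$. For the lower bound we count rapidly growing chains of borders, in the spirit of \cite{GO2}. By Lemma~\ref{gap}, a sequence from $1$ to $n$ in which each term is more than twice its predecessor is the border set of a binary palindrome.

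Fix $\varepsilon>0$. Put $\theta=2+2\varepsilon$ and $s=\lfloor\log_\theta n\rfloor$, and choose $i_0\geq1$ with $\varepsilon\theta^{i_0}\geq1$. Picking one integer from each interval $[\theta^i,(1+\varepsilon)\theta^i)$ with $i_0\leq i<s$, and adding $1$ and $n$, gives such a sequence. Thus
\[
  \ln b_n\geq\sum_{i=i_0}^{s-1}\ln\lfloor\varepsilon\theta^i\rfloor=\frac{(\ln n)^2}{2\ln\theta}+O(\ln n).
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section*{Questions and remarks}

Theorem~\ref{order} comes from a factorization of generating functions. Is there a natural injection from $\Sym_n(\sigma)$ to $\Sym_n(\tau)$ when $\beta(\sigma)<\beta(\tau)$?

A regular set of patterns uses only finitely many components. One could instead let a tree automaton read the whole substitution decomposition, over finitely many simple permutations. Theorem~\ref{main} still applies. Is $R$ then algebraic exactly when the set is sparse?

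Our methods do not cover involutions, which are not closed under inflation. There $12$ and $21$ are not even Wilf-equivalent~\cite{BCS}. It would be interesting to know whether the Wilf order on Hertzsprung patterns is total in that setting too.

\end{document}
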